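\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Cw}{C_{\mathrm{work}}}
\newcommand{\Cc}{C_{\mathrm{comm}}}

\title{Short Hardness Proofs for DAG Scheduling in the BSP Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the scheduling of a computational DAG on a constant number of processors in the Bulk Synchronous Parallel (BSP) model. Papp, Anegg and Yzelman proved that this problem is APX-hard already on two processors. We give a one-page proof of their theorem. It is a direct reduction from MAX-CUT with two paths for each edge and one sink for each vertex, and a single counting argument bounds the cost of every schedule. The proof works for every bandwidth parameter $g\ge2$ and every latency, and it rules out a $(1+\epsilon)$-approximation for all $\epsilon<\frac1{51}$, unless P${}={}$NP.

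We also give short proofs of their two NP-hardness theorems for restricted DAG classes, namely DAGs of height $2$ and in-trees. For in-trees, the new reduction needs $3$ processors instead of $16$.
\end{abstract}

\section{Introduction}

Running a computation on several processors involves a trade-off: spreading the operations out saves time, but their results then have to be moved between the processors. The standard way to study this is to describe the computation by a Directed Acyclic Graph (DAG), with a node for each operation and an edge $(u,v)$ whenever $v$ reads the output of $u$. A machine model then assigns a cost to each schedule of the DAG.

The Bulk Synchronous Parallel (BSP) model~\cite{Valiant} charges for computation, for the volume of data moved, and for synchronization. Papp, Anegg and Yzelman~\cite{PAY} studied the complexity of scheduling general DAGs in this model. They showed that the problem is APX-hard on two processors, and that it remains NP-hard for DAGs of height $2$ and for in-trees.

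Their proof of APX-hardness is rather long. It encodes a bounded-occurrence $3$SAT formula with clause, variable and initialization gadgets, all threaded on two long transitive chains. It then converts an arbitrary schedule into a canonical one, in two phases with a case analysis for each gadget. Such a conversion is needed because the reduction keeps exact account of every message.

Our aim is to show that this accounting can be dropped. If the gadgets are long paths, then the few messages that pass between consecutive gadgets are a lower-order term. What remains can be bounded directly, without modifying the schedule. In detail, our contributions are the following:
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item We give short proofs of NP-hardness for DAGs of height $2$ and for in-trees. The second one needs only $3$ processors, compared to $16$ in~\cite{PAY}.
\item We prove APX-hardness on two processors by a reduction from MAX-CUT. The construction in~\cite{PAY} uses the parameters $g=8$ and $L=0$ and leaves $\epsilon$ unspecified. Ours works for all $g\ge2$ and $L\ge0$, and gives an explicit $\epsilon$. A short addition covers $g=1$.
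\end{enumerate}
Our main result is the proof in point (ii). It is given in full in Section~\ref{sec:apx}, which depends only on Section~\ref{sec:model}. None of our proofs uses a lemma or theorem of~\cite{PAY}.

\section{Related work}

When communication is free, unit-time scheduling is solvable in polynomial time for in-trees~\cite{Hu}, and for all DAGs on two processors~\cite{CG}. With large communication delays, trees are already hard on two processors~\cite{ABFM}.

For BSP, the closest work is~\cite{PAY}, where the three hardness theorems were first proved. That paper also treats chain DAGs, communication scheduling and other topics that we do not revisit. Papp, B\"ohnlein and Yzelman~\cite{PBY} recently carried the two NP-hardness proofs over to schedules with replication. They also cite the APX-hardness theorem of~\cite{PAY} as the only inapproximability result known to them for a constant number of processors. We are not aware of another proof of that theorem.

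Several of our ingredients come from~\cite{PAY}. These are the serial connection of gadgets, the use of work imbalance to push two chains onto different processors, and the use of edges towards a later part of the DAG to keep such choices consistent. The cone gadget and the layout of our height-$2$ DAG (edges on the first level, vertices on the second, isolated nodes as padding) are also theirs.

Our in-tree proof encodes $3$-partition as the task of interleaving short words into a periodic word. This idea is due to B{\l}a\.zewicz, Lenstra and Rinnooy Kan~\cite{BLR}, for chains with a resource constraint, and to Warmuth and Haussler~\cite{WH}, for the shuffle problem. What we add is a way to enforce such an interleaving in BSP.

\section{Models and definitions}\label{sec:model}

We use the model of~\cite{PAY}. The input is a DAG $G=(V,E)$ on $n$ nodes. The number of processors $P$, the cost $g\ge1$ of moving one value, and the latency $L\ge0$ are fixed integers. We number the processors $0,\dots,P-1$, and write $[k]=\{1,\dots,k\}$.

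\paragraph{Schedules.}
A schedule consists of some number $S$ of \emph{supersteps}, each a computation phase followed by a communication phase. It gives every node $v$ a processor $\pi(v)$ and a superstep $\tau(v)\in[S]$, and it lists the values to be transferred in each communication phase. Processor $\pi(v)$ may send the value of $v$ in any superstep $s\ge\tau(v)$. For each edge $(u,v)$, either $\pi(u)=\pi(v)$ and $\tau(u)\le\tau(v)$, or $u$ must be sent to $\pi(v)$ in a superstep before $\tau(v)$.

\paragraph{Cost function.}
Let $w_s$ be the largest number of nodes that one processor computes in superstep $s$. Let $h_s$ be the largest number of values that one processor sends, or that one processor receives, in superstep $s$. The cost of the schedule is
\[
C=\Cw+g\cdot\Cc+L\cdot S,\qquad\text{where}\quad \Cw=\sum_{s\in[S]}w_s,\quad \Cc=\sum_{s\in[S]}h_s .
\]
The \emph{BSP scheduling problem} asks for a schedule of minimum cost, and we denote this cost by $\OPT$. No processor computes more than $\Cw$ nodes, so $\Cw\ge n/P$.

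\paragraph{Communication models.}
In~\cite{PAY}, three further variants arise from allowing broadcasts, the forwarding of received values, or both. Our lower bounds use only two properties of communication, which hold in all four models:
\begin{enumerate}[label=(P\arabic*),itemsep=2pt,leftmargin=32pt]
\item Every edge $(u,v)$ has $\tau(u)\le\tau(v)$. If $\pi(u)\ne\pi(v)$, then $\pi(v)$ receives $u$ in some superstep $s$ with $\tau(u)\le s<\tau(v)$.
\item A processor receives at most $h_s$ values in superstep $s$, and thus at most $\Cc$ in total.
\end{enumerate}
The schedules we construct send each value directly and to a single destination, so their cost is the same in every variant. Hence all our results hold in all four models.

\section{NP-hardness}\label{sec:np}

We begin with the two restricted classes. The \emph{height} of a DAG is the largest number of nodes on a directed path. Following~\cite{PAY}, an \emph{in-tree} is a DAG with all outdegrees at most $1$; as in the construction there, it need not be connected.

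\begin{theorem}\label{th:height}
For $P=2$ and any fixed $g\ge1$ and $L\ge0$, BSP scheduling is NP-hard on DAGs of height $2$.
\end{theorem}

\begin{theorem}\label{th:trees}
For any fixed $P\ge3$, $g\ge1$ and $L\ge0$, BSP scheduling is NP-hard on in-trees.
\end{theorem}

\begin{proof}[Proof sketch]
Both proofs rest on one observation: a processor must compute or receive every predecessor of its nodes, so a node with many private predecessors acts like a heavy item. For Theorem~\ref{th:height}, we turn the vertices of a graph into items of equal weight and its edges into pairs of sources. Scheduling then becomes minimum bisection.

For Theorem~\ref{th:trees}, we use weights of three different magnitudes to prescribe the processor of every node on a collection of paths. Only the timing of the messages then remains to be chosen. Two long paths occupy two of the three receiving processors in every communication round, and the other paths fit into the remaining slots exactly if a $3$-partition instance is solvable. The complete proofs are in Appendix~\ref{app:classes}.
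\end{proof}

\section{Inapproximability}\label{sec:apx}

We now turn to the main theorem.

\begin{theorem}\label{th:apx}
For $P=2$ and any fixed $g\ge2$ and $L\ge0$, BSP scheduling is APX-hard. For every $0<\epsilon<\frac1{51}$, it is NP-hard to approximate its optimum within a factor of $1+\epsilon$.
\end{theorem}

We reduce from MAX-CUT: given an undirected graph $H$, split its vertices into two sides so that as many edges as possible are cut. Let $H$ have $N$ vertices and edges $e_1,\dots,e_m$, where $m\ge1$, and let $c^*$ be the size of a maximum cut. A random split shows that $c^*\ge m/2$. MAX-CUT is APX-hard~\cite{PY,ACGKMP}, and for every constant $\rho>\frac{16}{17}$ it is NP-hard to compute a number between $\rho c^*$ and $c^*$~\cite{Hastad,TSSW}, also in unweighted graphs~\cite{CST}.

\subsection{Construction}

Let $K=2\bigl(N+(2g+L)(m+1)\bigr)$. The DAG is built as follows.
\begin{itemize}[itemsep=2pt]
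\item For each vertex $x$ of $H$, there is a sink $t_x$.
\item For each edge $e_j$ and each of its two endpoints $x$, there is a directed path $Q_{j,x}$ on $K$ nodes, and every node of $Q_{j,x}$ has an edge to $t_x$. The two paths of $e_j$ form \emph{layer $j$}.
\item For $j<m$, the last nodes of both paths in layer $j$ have edges to the first nodes of both paths in layer $j+1$.
\end{itemize}
Intuitively, the layers must be processed one after the other. A layer takes time $K$ if its paths are on different processors, and $2K$ if they share one. Separating a node from its sink saves at most one unit of work, and the resulting message costs at least as much.

\subsection{Cuts and schedules}

\begin{lemma}\label{lem:upper}
If $H$ has a cut of size $c$, then there is a schedule of cost at most $K(2m-c+\frac12)$.
\end{lemma}

\begin{proof}
Identify the two sides with the two processors, and put $t_x$ and all paths $Q_{j,x}$ on the side of $x$. In superstep $j\in[m]$, compute layer $j$, and send the last node of each of its paths to the opposite processor. In superstep $m+1$, compute the sinks. This is valid, since only the edges between consecutive layers can join different processors.

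For $j\in[m]$ we have $h_j\le2$, and $w_j$ is $K$ if $e_j$ is cut and $2K$ otherwise. Hence the cost is at most $K(2m-c)+N+2gm+L(m+1)\le K(2m-c+\frac12)$.
\end{proof}

\begin{lemma}\label{lem:lower}
Given any schedule of cost $C$, put each vertex $x$ on side $\pi(t_x)$. The size $c$ of this cut satisfies $C\ge K(2m-c)$.
\end{lemma}

\begin{proof}
Call a node of $Q_{j,x}$ \emph{misplaced} if it is not on processor $\pi(t_x)$, and let $M$ be the number of misplaced nodes. Each of them must be received by the processor of its sink. There are two processors, so (P2) gives $\Cc\ge M/2$.

Now select one path from the layer of each cut edge, and both paths from the layer of each uncut edge. Let $X$ be the set of nodes on the selected paths that are not misplaced. Then
\[
|X|\ge K(2m-c)-M .
\]
Any two nodes of $X$ in the same superstep are on the same processor. If they are in the same layer, this holds by the choice of $X$. Otherwise, a directed path leads from one to the other. By (P1), $\tau$ never decreases along this path and increases whenever $\pi$ changes, so $\pi$ cannot change.

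Thus superstep $s$ contains at most $w_s$ nodes of $X$, and so $\Cw\ge|X|$. Since $g\ge2$,
\[
C\ \ge\ \Cw+g\cdot\Cc\ \ge\ K(2m-c)-M+g\cdot\frac M2\ \ge\ K(2m-c). \qedhere
\]
\end{proof}

\subsection{Reduction}

\begin{proof}[Proof of Theorem~\ref{th:apx}]
The DAG has $2Km+N$ nodes and can be built in polynomial time. The two lemmas give
\[
K(2m-c^*)\ \le\ \OPT\ \le\ K(2m-c^*+\tfrac12).
\]
Suppose that $\OPT\le C\le(1+\epsilon)\cdot\OPT$, and let $\hat c=2m-C/K$. Using $2m-c^*\le3c^*$, we get
\begin{equation}\label{eq:error}
0\ \le\ c^*-\hat c\ \le\ \tfrac12+\epsilon\,(3c^*+\tfrac12).
\end{equation}

If $C$ is the cost of a given schedule, then Lemma~\ref{lem:lower} yields a cut of size $c\ge\hat c$. Either $c=c^*$, or $c^*-c\ge1$ and hence $c^*-c\le2(c^*-c-\frac12)\le7\epsilon c^*$ by~\eqref{eq:error}. In both cases $c\ge(1-7\epsilon)c^*$. The reduction therefore preserves approximability, which proves APX-hardness.

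For $\epsilon<\frac1{51}$, fix $\rho$ with $\frac{16}{17}<\rho<1-3\epsilon$. By~\eqref{eq:error}, we have $(1-3\epsilon)c^*-1\le\hat c\le c^*$. As $c^*\ge m/2$, this gives $\rho c^*\le\hat c\le c^*$ once $m$ exceeds a constant, and graphs with fewer edges can be solved exactly. Hence computing such a $C$ is NP-hard.
\end{proof}

Computing everything on one processor is a $P$-approximation, so the problem is in fact APX-complete, as noted in~\cite{PAY}. The same DAG also settles the remaining value of $g$; the proof is in Appendix~\ref{app:gone}.

\begin{proposition}\label{prop:gone}
Theorem~\ref{th:apx} also holds for $g=1$, with $\frac1{85}$ in place of $\frac1{51}$.
\end{proposition}

\appendix

\section{Complexity for specific DAG classes}\label{app:classes}

A \emph{cone} of size $k$ consists of a node, called its \emph{top}, and $k-1$ sources whose only outgoing edge leads to the top. The \emph{load} of a processor is the total size of the cones whose top it computes. The cones in our constructions are pairwise disjoint.

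\begin{lemma}\label{lem:load}
In a schedule of cost $C$, every processor has load at most $C$.
\end{lemma}

\begin{proof}
The processor computes or receives every node of these cones. It computes at most $\Cw$ nodes and receives at most $\Cc$ values, and $\Cw+\Cc\le C$ since $g\ge1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:height}}

We reduce from minimum bisection, which is NP-hard~\cite{GJS}. Given a graph with an even number $N$ of vertices and with $m$ edges, and an integer $k\le m$, the question is whether the vertices can be split into two equal halves with at most $k$ edges between them.

Let $K=2m+gk+2L+1$. For each vertex, create a cone of size $K$. For each edge $xy$, create two \emph{edge nodes}, each a source with edges to the tops of the cones of $x$ and $y$. Finally, add $2m$ isolated nodes. The DAG has height $2$ and $n=NK+4m$ nodes. We ask for a schedule of cost at most
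\[
C_0=\tfrac n2+gk+2L=\bigl(\tfrac N2+1\bigr)K-1 .
\]

Suppose that a bisection cuts $c\le k$ edges, and identify its halves with the processors. In superstep $1$, compute both nodes of each uncut edge on the side of its endpoints, and one node of each cut edge on either side. Distribute the isolated nodes so that both processors compute $2m$ nodes. Then exchange the nodes of the cut edges, which gives $h_1=c$. In superstep $2$, compute each cone on the side of its vertex. The cost is $\frac n2+gc+2L\le C_0$.

Conversely, consider a schedule of cost at most $C_0$. By Lemma~\ref{lem:load}, neither processor has more than $N/2$ tops, so the tops define a bisection. Let it cut $c$ edges; we may assume $c>0$. The $2c$ nodes of these edges have successors on both processors, so all of them are communicated. Hence $\Cc\ge c$ and $S\ge2$. The cost is then at least $\frac n2+gc+2L$, which implies $c\le k$. \qed

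\subsection{Proof of Theorem~\ref{th:trees}}

We reduce from $3$-partition. Given positive integers $a_1,\dots,a_{3m}$ with sum $mT$ and with $T/4<a_j<T/2$, the question is whether they can be split into $m$ groups of sum $T$. This is NP-hard even if the numbers are written in unary~\cite{GJ}.

\subsubsection{Construction}

Let $R=4mT$, and consider the following words over $\{0,1,2\}$:
\[
x_j=(01)^{a_j}(02)^{a_j}\,0\quad\text{for }j\in[3m],\qquad z=z_0z_1\dots z_R=\bigl((01)^T(02)^T\bigr)^m\,0 .
\]
Let $z+1$ and $z+2$ be the words obtained by adding $1$ or $2$ to each letter of $z$; letters are always added modulo $3$.

The \emph{skeleton} consists of an \emph{item path} for each word $x_j$, and two \emph{clock paths} for $z+1$ and $z+2$. Each of these directed paths has one node per letter of its word, and this letter is the \emph{label} of the node. Every edge joins two different labels. Each clock path has $R$ edges, and the item paths have $R$ edges altogether.

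Let $N$ be the number of skeleton nodes, and let $N_p$ be the number of those with label $p$ (so $N_p=0$ for $p\ge3$). Set
\[
B=gR+L(R+1),\qquad D=2N+B+1,\qquad W=D^4,\qquad C_0=W+B .
\]
By adding new sources, make each skeleton node with label $p$ the top of a cone of size $D^{p+1}$. For each processor $p$, also add a separate cone of size $W-N_pD^{p+1}$, called \emph{anchor $p$}.

The result is an in-tree on $n=PW$ nodes, which is polynomial in $mT$. The cones of the skeleton contain at most $ND^3<W/2$ nodes in total, so every anchor has more than $W/2$ nodes. We show that a schedule of cost at most $C_0$ exists if and only if the $3$-partition instance is solvable.

\subsubsection{From a partition to a schedule}

We order the item edges by going through the $m$ groups in turn. For each group, we list the first $2a_j$ edges of each of its paths, one path after another, and then the last $2a_j$ edges of each of its paths. This order respects every path. Since each group has sum $T$, the $r$-th edge leads from label $z_{r-1}$ to label $z_r$.

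Put each skeleton cone on the processor given by its label, and anchor $p$ on processor $p$. Every processor then has exactly $W$ nodes. In superstep $1$, compute the sources of the skeleton cones and the first node of every path. For $r\in[R]$, consider the $r$-th item edge and the $r$-th edges of the two clock paths. Send the values along these three edges in superstep $r$, and compute their heads in superstep $r+1$. The three messages lead from $z_{r-1}+i$ to $z_r+i$ for $i=0,1,2$, so $h_r=1$.

Finally, use the sources of the anchors as padding, so that all processors compute equally many nodes in each of the supersteps $1,\dots,R$. This takes fewer than $W/2$ nodes per processor, so the anchors have enough sources. Compute the rest of the anchors in superstep $R+1$, which is then also balanced. We get $\Cw=W$, $\Cc=R$ and $S=R+1$, so the cost is $C_0$.

\subsubsection{From a schedule to a partition}

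Consider a schedule of cost at most $C_0$.

\paragraph{The labels determine the processors.}
By Lemma~\ref{lem:load}, every load is at most $C_0<W+D$. All cone sizes are multiples of $D$, so every load is at most $W$. The loads sum to $PW$, and hence they all equal $W$. Two anchors together exceed $W$, so after renaming the processors, the top of anchor $p$ is on processor $p$.

If processor $p$ computes $n_q$ skeleton nodes with label $q$, then
\[
n_0D+n_1D^2+n_2D^3=N_pD^{p+1}.
\]
All coefficients are smaller than $D$. By the uniqueness of base-$D$ expansions, $n_q=0$ for $q\ne p$. Thus every skeleton node is on the processor given by its label.

\paragraph{The clocks determine the messages.}
For each skeleton edge $(u,v)$, fix a superstep in which $\pi(v)$ receives $u$, as in (P1). We say that the edge is \emph{served} in this superstep. Along each path, these supersteps strictly increase. A clock path therefore forces $S\ge R+1$, and $h_s\ge1$ in at least $R$ supersteps.

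On the other hand, $\Cw\ge W$, so the cost bound leaves only $\Cc\le R$. Hence exactly $R$ supersteps have any communication, and each of them has $h_s=1$. Call them \emph{rounds} $1,\dots,R$.

Both clock paths must have their $r$-th edge served in round $r$, so processors $z_r+1$ and $z_r+2$ can receive nothing else in that round. Round $r$ thus serves at most one item edge, and the head of this edge has label $z_r$. There are $R$ item edges, so every round serves exactly one.

\paragraph{The messages determine a partition.}
Fix $i\in\{0,\dots,m\}$, and consider the edges of the $j$-th item path that are served in the first $4iT$ rounds. They form a prefix of the path. Let $\alpha_j$ and $\beta_j$ be the number of those whose head has label $1$ and label $2$, respectively. In $x_j$, all the $1$s precede all the $2$s. Hence $\alpha_j\ge\beta_j$, with equality only if both are $0$ or both are $a_j$.

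The word $z_1\dots z_{4iT}$ contains each of the letters $1$ and $2$ exactly $iT$ times, so $\sum_j\alpha_j=\sum_j\beta_j=iT$. Equality must therefore hold for every $j$, and the set $J_i=\{j:\alpha_j=a_j\}$ satisfies $\sum_{j\in J_i}a_j=iT$. Since $\emptyset=J_0\subseteq J_1\subseteq\dots\subseteq J_m=[3m]$, the sets $J_i\setminus J_{i-1}$ split the numbers into $m$ groups of sum $T$. \qed

\section{APX-hardness for $g=1$}\label{app:gone}

\begin{proof}[Proof of Proposition~\ref{prop:gone}]
We may assume that $H$ consists of two disjoint copies of the same graph, since this does not affect the approximability of MAX-CUT. We use the construction of Section~\ref{sec:apx} with $K$ doubled.

For any schedule, the proof of Lemma~\ref{lem:lower} gives $\Cw\ge K(2m-c)-M$ and $\Cc\ge M/2$. Its argument for $\Cw\ge|X|$ also applies if $X$ consists of any $K$ nodes of each layer that share a processor, so $\Cw\ge Km$ as well. Averaging the two bounds on $\Cw$ and adding $\Cc$, we get
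\[
C\ \ge\ \tfrac K2\,(3m-c).
\]

For the other direction, take a maximum cut in which the second copy is the mirror image of the first. Each side then contains $(m-c^*)/2$ uncut edges. In the schedule of Lemma~\ref{lem:upper}, move one path of each uncut edge to the opposite processor, so that every layer has work cost $K$. In superstep $m$, send all nodes of the moved paths to the processors of their sinks. This adds at most $K(m-c^*)/2$ values in each direction, so
\[
\OPT\ \le\ Km+\tfrac K2\,(m-c^*)+\tfrac K4\ =\ \tfrac K2\,(3m-c^*+\tfrac12).
\]

Now let $\hat c=3m-2C/K$. As $3m-c^*\le5c^*$, inequality~\eqref{eq:error} holds with $5c^*$ in place of $3c^*$. The proof then concludes as for Theorem~\ref{th:apx}: we obtain a cut of size at least $(1-11\epsilon)c^*$, and $1-5\epsilon>\frac{16}{17}$ whenever $\epsilon<\frac1{85}$.
\end{proof}

\end{document}
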